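# All quantum correlators for the $n$-cycle scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tight noncontextuality inequalities of the $n$-cycle scenario and their maximal quantum violations are known, but they fix only $2^{n-1}$ supporting hyperplanes of the quantum set. We determine the whole set of quantum correlators $\langle X_iX_{i+1}\rangle$ for every odd $n\ge5$, the case that Tsirelson's theorem does not cover and that includes the Klyachko-Can-Binicioğlu-Shumovsky scenario. This gives the Tsirelson bound of every correlation inequality of the scenario. Dimension six suffices to attain all these bounds, and generic points of the curved boundary require it. We also extend the classical characterization: for observables with any numbers of outcomes, the coarse-grained cycle inequalities are complete if and only if one observable is dichotomic.

## I. Introduction

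A measurement scenario is understood when we can tell which of its statistics are classical and which are quantum. The second question is usually the harder one, because the quantum set is not a polytope. The standard example with an exact answer is the Clauser-Horne-Shimony-Holt (CHSH) scenario [1]. Its quantum correlators were described by Tsirelson, Landau and Masanes [2,3], and its extremal statistics including marginals by Barizien and Bancal [4].

The CHSH and Klyachko-Can-Binicioğlu-Shumovsky (KCBS) [5] scenarios are the cases $n=4,5$ of the $n$-cycle, in which each of $n$ observables is compatible with its two neighbours. Araújo, Quintino, Budroni, Terra Cunha and Cabello [6] found all its tight noncontextuality inequalities for dichotomic observables. Building on [7–9], they also gave the Tsirelson bounds of these inequalities, which for odd $n$ are attained by a qutrit.

For even $n$ the cycle is bipartite, and the quantum correlators follow from Tsirelson's theorem and matrix completion [2,10]; this method is developed in [11]. For odd $n$, later work has established self-testing of the symmetric qutrit realization [12,13]. The Lovász function gives upper bounds for arbitrary weights [8], but no guarantee that they are attained in a prescribed scenario. To our knowledge, the set of quantum correlators has not been determined for any odd $n\ge5$.

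The obstacle is that an odd cycle cannot be split between two parties. Commutativity then restricts the vectors $X_i\psi$ in a way that positivity of their Gram matrix does not capture.

Here we identify this restriction and obtain a necessary and sufficient condition for correlators to be quantum. We also find the exact dimension needed on the curved boundary, and extend the classical result of [6] beyond dichotomic observables.

## II. Preliminary notions

A *realization* of the $n$-cycle consists of a state on a complex Hilbert space and Hermitian operators $X_0,\dots,X_{n-1}$ with $X_i^2=1$ and $[X_i,X_{i+1}]=0$. Indices are taken modulo $n$. Its *correlators* are $c_i=\langle X_iX_{i+1}\rangle$, and $\mathcal Q_n\subset[-1,1]^n$ is the set of all vectors $c$ obtained in this way. Direct sums show that $\mathcal Q_n$ is convex. Mixing $\{X_i\}$ with $\{-X_i\}$ shows that it is also the set of all quantum statistics with $\langle X_i\rangle=0$.

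Call $\gamma\in\{-1,1\}^n$ *odd* if it has an odd number of entries $-1$. By [6], a vector $c\in[-1,1]^n$ is noncontextual if and only if

$$\sum_i\gamma_ic_i\le n-2\quad\text{for all odd }\gamma. \tag{1}$$

Noncontextual vectors belong to $\mathcal Q_n$. Two odd sign vectors differ in at least two places, so at most one of the inequalities (1) can be violated.

For a fixed odd $\gamma$ we use the probabilities

$$q_i=\tfrac12(1+\gamma_ic_i),$$

in terms of which (1) reads $\sum_iq_i\le n-1$. The substitutions $X_i\mapsto-X_i$ act transitively on odd sign vectors. In proofs for odd $n$ we may therefore take all $\gamma_i=-1$. Then $q_i=\langle Q_i\rangle$ for the projectors

$$Q_i=\tfrac12(1-X_iX_{i+1}).$$

For comparison, the known result for even $n$ [2,10] is that $c\in\mathcal Q_n$ if and only if

$$\sum_i\arccos\sqrt{q_i}\ge\frac\pi2\quad\text{for all odd }\gamma. \tag{2}$$

## III. Main result

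In this section and the next, $n\ge5$ is odd. Choose angles $g_i>0$ with $\sum_ig_i=\pi/2$, and put $\tau_i=\tan g_i$. The sum $\sum_i\arctan(s/\tau_i)$ increases from $0$ to $(n-1)\pi/2$ as $s$ runs over $[0,1]$. Hence there are a unique $s\in(0,1)$ and unique acute angles $\varphi_i$ with

$$\tan g_i\,\tan\varphi_i=s,\qquad \sum_i\varphi_i=\frac\pi2. \tag{3}$$

Define

$$q_i^*=(1-s^2)\cos^2g_i,\qquad b_i=\frac{\tau_i}{1-q_i^*}, \tag{4}$$

and note that $1-q_i^*=(s^2+\tau_i^2)\cos^2g_i$.

**Theorem 1.** *For every choice of the angles $g_i$ and every odd $\gamma$, quantum correlators satisfy*

$$\sum_ib_iq_i\le\sum_ib_iq_i^*. \tag{5}$$

*The bound is tight: the point $q=q^*$ has a realization in dimension six.*

*Proof.* In Appendix A we prove that arbitrary vectors $y_i,x_i$ of a Hilbert space obey

$$\sum_i\frac{\|y_{i-1}+y_i\|^2}{\tau_{i-1}+\tau_i}\ \ge\ \sum_i\frac{2\tau_i\|y_i\|^2}{1+\tau_i^2}, \tag{6}$$

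$$\sum_i\frac{\|x_i-x_{i-1}\|^2}{\tau_{i-1}+\tau_i}\ \le\ \sum_i\frac{2\tau_i\|x_i\|^2}{s^2+\tau_i^2}. \tag{7}$$

By linearity it suffices to consider a pure state $\psi$. Put $k_i=1+\tau_i^2$ and

$$y_i=k_iX_iQ_i\psi,\qquad x_i=k_i(Q_i-q_i^*)\psi. \tag{8}$$

Commutativity gives $X_{i-1}Q_{i-1}=-X_iQ_{i-1}$. Moreover, $k_iq_i^*=1-s^2$ does not depend on $i$. Therefore

$$y_{i-1}+y_i=X_i(k_iQ_i-k_{i-1}Q_{i-1})\psi=X_i(x_i-x_{i-1}).$$

Since $X_i$ is unitary, the left sides of (6) and (7) coincide. Inserting $\|y_i\|^2=k_i^2q_i$ and $\|x_i\|^2=k_i^2[q_i(1-2q_i^*)+q_i^{*2}]$ on the right sides, we get

$$0\le\sum_i\tau_ik_i\left[\frac{q_i(1-2q_i^*)+q_i^{*2}}{1-q_i^*}-q_i\right]=(1-s^2)\sum_ib_i(q_i^*-q_i).$$

The realization of $q^*$ is constructed in Appendix B. ∎

These inequalities turn out to be complete, and they can be condensed into a single criterion. Let $q\in[0,1]^n$ be nonzero. If all $q_i<1$, let $s(q)$ be the solution of

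$$\sum_i\arcsin\sqrt{\frac{s^2\,q_i}{(1-s^2)(1-q_i)}}=\frac\pi2,\qquad 0<s\le\sqrt{1-\max_iq_i}. \tag{9}$$

It exists and is unique, because the left side is strictly increasing in $s$, vanishes at $s=0$, and is at least $\pi/2$ at the other endpoint. If some $q_i=1$, set $s(q)=0$. Finally, let

$$G(q)=\sum_i\arccos\sqrt{\frac{q_i}{1-s(q)^2}}. \tag{10}$$

**Theorem 2.** *For $c\in[-1,1]^n$ the following are equivalent:*

1. *$c\in\mathcal Q_n$.*
2. *$c$ satisfies all the inequalities (5).*
3. *Either $c$ satisfies (1), or $G(q)\ge\pi/2$ for the sign vector $\gamma$ whose inequality it violates.*

*Proof.* We first record three properties of $G$.

(a) *$G$ is continuous.* Near a point with all $q_i<1$, limits of solutions of (9) are solutions, so uniqueness makes $s(q)$ continuous. At the remaining points, continuity follows from $s(q)^2\le1-\max_iq_i$.

(b) *If all $q_i<1$ and some $q_j=0$, then $G(q)>\pi/2$.* The $j$th term of (10) is $\pi/2$. Another term vanishes only if the corresponding term of (9) equals $\pi/2$, and this happens for at most one index.

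(c) *If $q\in(0,1)^n$ and $G(q)=\pi/2$, then $q$ is of the form (4).* Let $\varphi_i$ and $g_i$ be the terms of (9) and (10). All $\varphi_i$ are positive, hence smaller than $\pi/2$, so all $g_i$ are positive. We have $q_i=(1-s^2)\cos^2g_i$ and $\sin^2\varphi_i=s^2/(s^2+\tan^2g_i)$, which gives (3).

The implication $1\Rightarrow2$ is Theorem 1.

For $2\Rightarrow3$, suppose that $\sum_iq_i>n-1$ and $G(q)<\pi/2$. Then all $q_i>0$. By (a) and (b), the open segment from $q$ to $(0,q_1/2,\dots,q_{n-1}/2)$ contains a point $q^*$ with $G(q^*)=\pi/2$. It satisfies $0<q_i^*<q_i$ for all $i$. By (c) it defines an inequality (5), and $q$ violates this inequality because all $b_i>0$.

For $3\Rightarrow1$, we first show that every $q$ with $G(q)=\pi/2$ is quantum. If all $q_i<1$, this follows from (b), (c) and Theorem 1. Otherwise we may assume $q_{n-1}=1$. Then $s(q)=0$, and the angles $\theta_j=2\sum_{i<j}\arccos\sqrt{q_i}$ run from $\theta_0=0$ to $\theta_{n-1}=\pi$. Take a singlet, and let $X_j=\cos\theta_j\,\sigma_z+\sin\theta_j\,\sigma_x$ act on the first qubit for even $j$ and on the second for odd $j$. Then $c_j=1-2q_j$ for $j\le n-2$, and $X_{n-1}=-X_0$. This realizes $q$.

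Now let $\sum_iq_i>n-1$ and $G(q)\ge\pi/2$, and follow the ray from $(1,\dots,1)$ through $q$. Since $G(1,\dots,1)=0$, the ray meets a point with $G=\pi/2$ no later than $q$. Beyond $q$ it meets the hyperplane $\sum_iq_i=n-1$. It does so at a mixture of the $n$ points with one entry $0$ and all others $1$, which are deterministic and noncontextual. Thus $q$ lies between two quantum points. ∎

In summary, the criterion for odd $n$ is the criterion (2) for even $n$ with each $q_i$ multiplied by the common factor $1/(1-s^2)$, which is fixed by (9).

## IV. Quantum violations

The symmetric choice $g_i=\pi/2n$ gives $\varphi_i=g_i$, $s=\tan^2(\pi/2n)$, equal weights $b_i$, and

$$q_i^*=\frac{2\cos(\pi/n)}{1+\cos(\pi/n)}.$$

This is the Tsirelson bound of (1) given in [6]. It is one member of the $(n-1)$-parameter family (5).

Consider now an arbitrary real vector $\beta$. If $\prod_i\beta_i\ge0$, a deterministic assignment gives $\sum_i\beta_ic_i=\sum_i|\beta_i|$. If $\prod_i\beta_i<0$, then

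$$\max_{c\in\mathcal Q_n}\sum_i\beta_ic_i=\max_{G(q)=\pi/2}\ \sum_i|\beta_i|(2q_i-1). \tag{11}$$

To see this, take $\gamma_i=\operatorname{sign}\beta_i$. On $\sum_iq_i\le n-1$ the maximum occurs at a point with one entry $0$ and all others $1$, where $G=\pi/2$. The last part of the proof of Theorem 2 covers the remaining quantum points. It also shows that each Tsirelson bound is attained in dimension at most six. This number cannot be lowered.

**Theorem 3.** *The point $q^*$ is the only quantum point saturating (5). The least dimension in which it can be realized is three if*

$$\tau_{i-1}\tau_{i+1}(1-q_i^*)=s^2\quad\text{for all }i, \tag{12}$$

*and six otherwise. In the second case, every saturating realization with a pure state contains an isometric copy of the realization of Appendix B, with the state lying in that copy. The angles $g$ satisfying (12) form a set of measure zero.*

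*Proof.* Equality in (6) and (7) gives a linear map that intertwines the realization of Appendix B with any saturating one. Schur's lemma makes this map isometric on a three-dimensional subspace that determines $q$, and on all six dimensions unless (12) holds. The details, and a qutrit realization in case (12), are in Appendix C.

For the last statement, recall that $1-q_i^*=(s^2+\tau_i^2)/(1+\tau_i^2)$. Thus (12) expresses all $\tau_i$ as smooth functions of the three parameters $\tau_0,\tau_1,s$, whereas the simplex of angles has dimension $n-1\ge4$. ∎

The symmetric choice satisfies (12), in agreement with the qutrit realizations of [5–7]. Changing a single angle destroys this property. If $g_0=\dots=g_{n-2}\ne g_{n-1}$, the conditions (12) for $i=0$ and $i=1$ contradict each other. Hence the five correlators of the KCBS scenario can certify dimension six.

## V. Observables with more outcomes

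Now let $n\ge4$ be arbitrary and let $X_i$ have $d_i\ge2$ outcomes. The data are distributions $p$ of the pairs $(X_i,X_{i+1})$ that agree on each single observable (no-disturbance). They are noncontextual if they are the marginals of one joint distribution.

Choosing nonconstant $\pm1$-valued functions $Y_i$ of the $X_i$ and applying (1) gives the *coarse-grained cycle inequalities*

$$\sum_i\gamma_i\langle Y_iY_{i+1}\rangle\le n-2,\qquad\gamma\text{ odd}. \tag{13}$$

These are facets of the noncontextual polytope, by the outcome-lifting theorem of [14].

**Theorem 4.** *The inequalities (13) characterize noncontextuality of no-disturbance data if and only if $\min_id_i=2$.*

For $n=4$, sufficiency was conjectured by Pironio [15], who also noted the converse, and Suko has announced a machine-checked proof [16]. We have not seen that proof, and claim no priority for $n=4$ or for the method.

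*Proof.* Let $X_0=\pm1$. Build a network with a source, a sink, and a node $(i,x)$ for each outcome $x$ of $X_i$, $1\le i\le n-1$. Its arcs are:

- source $\to(1,x)$, with capacity $p(X_0=+,X_1=x)$;
- $(i,x)\to(i+1,x')$, with capacity $p(X_i=x,X_{i+1}=x')$;
- $(n-1,x)\to$ sink, with capacity $p(X_{n-1}=x,X_0=+)$.

Suppose there is a flow of value $p(X_0=+)$. It saturates the arcs at the source and the sink. Let $F_i^+(x,x')$ be its values on the inner arcs, and $F_i^-(x,x')$ the unused capacities.

For each sign, the tables $F_i^\pm$ are nonnegative and consecutive ones have equal marginals, by flow conservation and no-disturbance. Their end marginals are $p(X_0=\pm,X_1=x)$ and $p(X_{n-1}=x,X_0=\pm)$. Gluing them as a Markov chain, as in Fine's construction [17], gives the part $X_0=\pm$ of a joint distribution. So the data are noncontextual.

By the max-flow min-cut theorem [18], such a flow exists if every cut has capacity at least $p(X_0=+)$. Given a cut, set $Y_i=+$ on the source side, $Y_i=-$ on the other side, and $Y_0=X_0$. The capacity is

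$$K=\sum_{i=0}^{n-2}p(Y_i=+,Y_{i+1}=-)+p(Y_{n-1}=+,Y_0=+).$$

In terms of expectation values,

$$4[K-p(X_0=+)]=n-2-\sum_{i=0}^{n-2}\langle Y_iY_{i+1}\rangle+\langle Y_{n-1}Y_0\rangle.$$

If no $Y_j$ is constant, this is nonnegative by (13). If $Y_j\equiv-$, the first $j$ terms of $K$ add up to at least $p(Y_0=+)$. If $Y_j\equiv+$, the terms with $j\le i\le n-2$ add up to at least $p(Y_{n-1}=-)$, and adding the last term gives at least $p(Y_0=+)$. This proves sufficiency.

Now let all $d_i\ge3$, and use only three outcomes of each observable, labelled by $\mathbb Z_3$. Let $X_2,\dots,X_{n-1}$ be uniform and perfectly correlated along the cycle. Let the other three pairs be uniformly distributed subject to

$$X_1-X_0\in\{0,1\},\quad X_2-X_1\in\{0,1\},\quad X_{n-1}-X_0\in\{1,2\}.$$

In a joint distribution, the third difference would equal the sum of the first two as integers in $\{0,1,2\}$. Their means are $3/2$, $1/2$ and $1/2$ respectively, so the data are contextual.

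On $\mathbb Z_3$, any $Y_0$ is either constant or singles out one outcome. In the first case we may take $Y_0\equiv-$, and the zero flow has the required value. In the second, by symmetry we may take $Y_0=+$ exactly when $X_0=0$. Sending $1/6$ along each of the paths with $(X_1,X_2)=(0,1)$ and $(1,2)$ gives a flow of the required value $1/3$. Thus replacing $X_0$ by any $Y_0$ makes the data noncontextual, and all inequalities (13) hold. ∎

## VI. Observations

The proof of Theorem 1 is a positivity argument in the tradition of [9,19]. It uses commutativity only in the form $[X_i,X_{i+1}]\psi=0$, which is the relaxation that defines almost-quantum correlations [20]. By Theorem 2, this relaxation produces no additional correlators on an odd cycle.

The function $G$ is invariant under all permutations of the $q_i$, although the compatibility graph has only dihedral symmetry. Condition (12), on the other hand, refers to the order of the contexts.

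For odd $n$, condition (2) remains necessary but is not sufficient. It allows the value $n\cos(\pi/n)$ in (1), which is the bound for sequential measurements that need not be compatible [21]. The parameter $s$ thus measures the cost of compatibility.

## VII. Conclusions

We have characterized the quantum correlators of all odd cycles with $n\ge5$, through a complete family of tight linear inequalities and through one trigonometric criterion. Together with the known even case, this determines $\mathcal Q_n$ for every $n\ge4$. For odd $n$, six is the least dimension that attains the Tsirelson bounds of all correlation inequalities. On the classical side, a single dichotomic observable is necessary and sufficient for the cycle inequalities to remain complete.

Two problems are not solved here: the quantum set with prescribed nonzero marginals for $n\ge5$, and the remaining facets of the noncontextual polytope when all $d_i\ge3$.

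## Appendix A: Detailed proof of Theorem 1

Inequalities (6) and (7) both come from a discrete Wirtinger inequality with unequal steps. Inequalities of this type are known [22]; we prove the version needed here.

**Lemma 1.** *Let $n\ge3$ be odd, $g_i>0$, $\sum_ig_i=\pi/2$ and $\tau_i=\tan g_i$. Put $t_i=2\sum_{j<i}g_j+g_i$. Then (6) holds, with equality if and only if there are vectors $A,B$ such that*

$$y_i=(-1)^i\,\frac{A\cos t_i+B\sin t_i}{\cos g_i},\qquad 0\le i\le n-1. \tag{A1}$$

*Proof.* Put $z_i=(-1)^i\cos g_i\,y_i$ for $0\le i\le n$, where $y_n=y_0$ and $g_n=g_0$. Then $z_n=-z_0$ and $t_n=t_0+\pi$. On the interval $[t_{i-1},t_i]$, of length $\alpha_i=g_{i-1}+g_i$, define

$$z(t)=\frac{z_{i-1}\sin(t_i-t)+z_i\sin(t-t_{i-1})}{\sin\alpha_i}.$$

Since $z''=-z$ there, integration by parts gives

$$\begin{aligned}\int_{t_{i-1}}^{t_i}\big(\|z'\|^2-\|z\|^2\big)\,dt&=\frac{\cos\alpha_i\,(\|z_{i-1}\|^2+\|z_i\|^2)-2\operatorname{Re}\langle z_{i-1},z_i\rangle}{\sin\alpha_i}\\&=\frac{\|y_{i-1}+y_i\|^2}{\tau_{i-1}+\tau_i}-\frac{\tau_{i-1}\|y_{i-1}\|^2}{1+\tau_{i-1}^2}-\frac{\tau_i\|y_i\|^2}{1+\tau_i^2}.\end{aligned}$$

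The second line uses $\cot\alpha_i=(1+\tau_j^2)/(\tau_{i-1}+\tau_i)-\tau_j$ for $j=i-1,i$. The sum over $i$ is the difference of the two sides of (6).

Extend $z$ by $z(t+\pi)=-z(t)$. The extension is continuous and piecewise smooth, and has only odd Fourier modes. By Parseval's identity, the integral of $\|z'\|^2-\|z\|^2$ over an interval of length $\pi$ is nonnegative, and it vanishes exactly when $z(t)=A\cos t+B\sin t$. ∎

To prove (7), apply Lemma 1 to the angles $\varphi_i$, whose tangents are $s/\tau_i$, and to the vectors $x_i/\tau_i$. After multiplication by $s$, this gives

$$\sum_i\frac{\tau_{i-1}\tau_i}{\tau_{i-1}+\tau_i}\left\|\frac{x_{i-1}}{\tau_{i-1}}+\frac{x_i}{\tau_i}\right\|^2\ge\sum_i\frac{2s^2\|x_i\|^2}{\tau_i(s^2+\tau_i^2)}.$$

The $i$th term on the left equals

$$\frac{\|x_{i-1}\|^2}{\tau_{i-1}}+\frac{\|x_i\|^2}{\tau_i}-\frac{\|x_i-x_{i-1}\|^2}{\tau_{i-1}+\tau_i},$$

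and rearranging yields (7). Equality holds exactly when the vectors $x_i/\tau_i$ have the form (A1) with $\varphi$ in place of $g$.

## Appendix B: Proof of tightness of the inequalities

Put $r=1-s^2$ and $a_i=\arccos\sqrt{q_i^*}\in(0,\pi/2)$. By (3) and (4),

$$\cos a_i=\sqrt r\cos g_i,\qquad \sin a_i\,e^{\mathrm i\varphi_i}=(\tau_i+\mathrm is)\cos g_i. \tag{B1}$$

Choose angles with

$$\Theta_{i+1}-\Theta_i=\pi+2g_i,\qquad\Phi_i-\Phi_{i-1}=\pi+\varphi_{i-1}+\varphi_i.$$

Around the cycle both sequences increase by $(n+1)\pi$, so they are well defined modulo $2\pi$.

Let $V$ and $W$ be two copies of $\mathbb R^3$, and write $e(\theta)=(\cos\theta,\sin\theta)$. Define $v,w_i\in V$ and $u_i\in W$ by

$$v=(1,0,0),\qquad w_i=\big(-\cos2a_i,\ \sin2a_i\,e(\Phi_i)\big),\qquad u_i=\big(s,\ \sqrt r\,e(\Theta_i)\big).$$

These are unit vectors, and

$$\langle u_i,u_{i+1}\rangle=s^2-r\cos2g_i=1-2q_i^*=\langle v,w_i\rangle.$$

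Abbreviate $g=g_{i-1}$ and $g'=g_i$, and let $C,S$ and $C',S'$ be their cosines and sines. Using (B1) and $r+s^2=1$,

$$\begin{aligned}\langle w_{i-1},w_i\rangle&=(2rC^2-1)(2rC'^2-1)-4rCC'(SS'-s^2CC')\\&=1-2r\sin^2(g+g')=\langle u_{i-1},u_{i+1}\rangle.\end{aligned} \tag{B2}$$

Thus the triples $(w_{i-1},v,w_i)$ and $(u_{i-1},u_i,u_{i+1})$ have the same Gram matrix. Their determinants are, respectively,

$$\sin2a_{i-1}\sin2a_i\sin(\varphi_{i-1}+\varphi_i)>0,\qquad-4srCC'\sin(g+g')<0.$$

Both triples are therefore bases. The linear map $T_i:V\to W$ taking the first to the second is orthogonal, with determinant $-1$.

On $V\oplus W$ define the symmetric involutions

$$X_i=\begin{pmatrix}0&T_i^{\mathsf T}\\T_i&0\end{pmatrix}.$$

The product $X_iX_{i+1}$ acts as a rotation on each summand. On $V$ it exchanges $v$ and $w_i$, and on $W$ it exchanges $u_i$ and $u_{i+1}$. A rotation of $\mathbb R^3$ that exchanges two independent unit vectors is the half-turn about their sum. Hence

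$$X_iX_{i+1}=(2f_if_i^{\mathsf T}-1)\oplus(2h_ih_i^{\mathsf T}-1), \tag{B3}$$

with unit vectors

$$\begin{aligned}f_i&=\frac{v+w_i}{2\sin a_i}=\big(\sin a_i,\ \cos a_i\,e(\Phi_i)\big),\\h_i&=\frac{u_i+u_{i+1}}{2\sin a_i}=\frac{\big(s,\ \sqrt r\sin g_i\,e(\Theta_i+g_i-\tfrac\pi2)\big)}{\sin a_i}.\end{aligned} \tag{B4}$$

The product (B3) is symmetric, so $X_i$ and $X_{i+1}$ commute. In the state $v$ we have $c_i=\langle v,w_i\rangle=1-2q_i^*$, as required.

## Appendix C: Detailed proof of Theorem 3

We complexify $V$ and $W$, and call the realization of Appendix B the *reference*. If a mixed state saturates (5), so does every eigenvector in its support. It is therefore enough to consider a saturating realization $(\psi,X_i')$ with a pure state.

*The intertwiner.* Saturation forces equality in (6) and (7). By Appendix A, the vectors $y_i$ of (8) are then combinations of two vectors $A',B'$, and the $x_i$ are combinations of two vectors $\tilde A',\tilde B'$. The coefficients depend only on $g$. The same holds for the reference, with vectors $A,B,\tilde A,\tilde B$.

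In the reference, the vectors $y_i=k_i(u_i-u_{i+1})/2$ span the plane of $W$ with zero first coordinate. The vectors $x_i=-k_i(w_i-\langle v,w_i\rangle v)/2$ span the corresponding plane of $V$. Since $s\neq0$, the vectors $v,\tilde A,\tilde B,u_0,A,B$ form a basis of $V\oplus W$. Let $L$ be the linear map sending them to $\psi,\tilde A',\tilde B',X_0'\psi,A',B'$. Then, for all $i$,

$$Lv=\psi,\qquad Lu_i=X_i'\psi,\qquad Lw_i=X_i'X_{i+1}'\psi.$$

The operator $X_i$ exchanges the bases $(w_{i-1},v,w_i)$ and $(u_{i-1},u_i,u_{i+1})$, and $X_i'$ exchanges their images in the same way. Hence $LX_i=X_i'L$, and $L^\dagger L$ commutes with every $X_i$.

*Irreducibility of $V$ and $W$.* Let $\mathcal A$ be the algebra generated by the products $X_iX_{i+1}$. Since $T_i$ maps $f_{i-1},f_i$ to $h_{i-1},h_i$, we can set $m_i=\langle f_{i-1},f_i\rangle=\langle h_{i-1},h_i\rangle$. Let unprimed and primed parameters refer to the indices $i-1$ and $i$. From (B2),

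$$\begin{aligned}m_i\sin a\sin a'&=1-\tfrac r2\big[C^2+C'^2+\sin^2(g+g')\big]\\&=C^2C'^2\big[s^2(\tau+\tau')^2-(\tau\tau'-s^2)(1-\tau\tau')\big]\\&=s\sin^2(g+g')\,\big[s-\cot(g+g')\cot(\varphi+\varphi')\big].\end{aligned}$$

For any third index $j$ we have $g+g'+g_j<\pi/2$ and $\varphi+\varphi'+\varphi_j<\pi/2$, because $n\ge5$. The product of the cotangents therefore exceeds $\tan g_j\tan\varphi_j=s$, so $m_i\ne0$.

The $f_i$ span $V$. Indeed, a vector of $V$ orthogonal to all of them changes sign under each of the $n$ operators $X_iX_{i+1}$. The ordered product of these operators is the identity and $n$ is odd, so the vector is zero.

As all $m_i\neq0$, products of consecutive projectors $f_if_i^{\mathsf T}$ give a nonzero multiple of each $f_if_j^{\mathsf T}$. Thus $\mathcal A$ acts irreducibly on $V$. The same argument applies to $W$.

By Schur's lemma and $\|Lv\|=1$, the restriction of $L$ to $V$ is an isometry. Hence the dimension is at least three, and $\langle\psi,X_i'X_{i+1}'\psi\rangle=\langle v,w_i\rangle$. This proves $q=q^*$.

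*Comparison of $V$ and $W$.* Put $D_i=\langle f_{i-1},f_{i+1}\rangle-\langle h_{i-1},h_{i+1}\rangle$. We compute $D_1$; the other cases are cyclic shifts. Let $P=\tau_0\tau_2$, $N=\tau_0+\tau_2$ and

$$\mu=\frac{\sin a_0\sin a_2}{\cos^2g_0\cos^2g_2}>0.$$

From (B1) and (B4),

$$\begin{aligned}\mu\langle f_0,f_2\rangle&=(s^2+\tau_0^2)(s^2+\tau_2^2)+r\big[(P-s^2)\cos2\varphi_1-sN\sin2\varphi_1\big],\\\mu\langle h_0,h_2\rangle&=s^2(1+\tau_0^2)(1+\tau_2^2)+rP\big[(1-P)\cos2g_1-N\sin2g_1\big].\end{aligned}$$

Substituting $\tan g_1=\tau_1$ and $\tan\varphi_1=s/\tau_1$ and subtracting, we obtain

$$\mu D_1=2r(\tau_0+\tau_1)(\tau_1+\tau_2)\left[\frac{\tau_0\tau_2}{1+\tau_1^2}-\frac{s^2}{s^2+\tau_1^2}\right].$$

So $D_i=0$ is equivalent to the $i$th condition in (12).

*The case in which (12) fails.* Let $D_i\ne0$. The traces of $(1-Q_{i-1})(1-Q_i)(1-Q_{i+1})$ on $V$ and on $W$ differ by $m_im_{i+1}D_i\ne0$. Hence $V$ and $W$ are inequivalent irreducible representations of $\mathcal A$, and $L^\dagger L$ acts as a scalar on each. The two scalars agree because $X_0$ exchanges $V$ and $W$. Thus $L$ is an isometry on $V\oplus W$, and the dimension is at least six.

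*The case in which (12) holds.* Since $h_{i-1}=T_if_{i-1}$ and $h_{i+1}=T_{i+1}f_{i+1}$, Eq. (B3) gives

$$\langle h_{i-1},h_{i+1}\rangle=2m_im_{i+1}-\langle f_{i-1},f_{i+1}\rangle.$$

Consequently $D_i=-2\langle f_{i-1}\times f_i,\ f_i\times f_{i+1}\rangle$.

Let $\nu_i$ be the unit vector along $f_{i-1}\times f_i$; this product is nonzero because $(w_{i-1},v,w_i)$ is a basis. If all $D_i$ vanish, then $\nu_i,\nu_{i+1},f_i$ form an orthonormal basis for every $i$. The qutrit observables $X_i'=2\nu_i\nu_i^{\mathsf T}-1$ therefore commute with their neighbours, and $X_i'X_{i+1}'=2f_if_i^{\mathsf T}-1$. In the state $v$ they realize $q^*$. ∎

## References

[1] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[2] B. S. Tsirelson, J. Sov. Math. **36**, 557 (1987).

[3] L. J. Landau, Found. Phys. **18**, 449 (1988); Ll. Masanes, arXiv:quant-ph/0309137.

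[4] V. Barizien and J.-D. Bancal, *Quantum statistics in the minimal Bell scenario*, Nat. Phys. (2025).

[5] A. A. Klyachko, M. A. Can, S. Binicioğlu, and A. S. Shumovsky, Phys. Rev. Lett. **101**, 020403 (2008).

[6] M. Araújo, M. T. Quintino, C. Budroni, M. Terra Cunha, and A. Cabello, Phys. Rev. A **88**, 022118 (2013), arXiv:1206.3212.

[7] Y.-C. Liang, R. W. Spekkens, and H. M. Wiseman, Phys. Rep. **506**, 1 (2011).

[8] A. Cabello, S. Severini, and A. Winter, arXiv:1010.2163; Phys. Rev. Lett. **112**, 040401 (2014).

[9] S. Wehner, Phys. Rev. A **73**, 022110 (2006).

[10] W. Barrett, C. R. Johnson, and P. Tarazaga, Linear Algebra Appl. **192**, 3 (1993); M. Laurent, Linear Algebra Appl. **252**, 347 (1997).

[11] L. P. Thinh, A. Varvitsiotis, and Y. Cai, arXiv:1809.10886.

[12] K. Bharti, M. Ray, A. Varvitsiotis, N. A. Warsi, A. Cabello, and L.-C. Kwek, Phys. Rev. Lett. **122**, 250403 (2019), arXiv:1812.07265.

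[13] D. Saha, R. Santos, and R. Augusiak, Quantum **4**, 302 (2020), arXiv:2002.12216.

[14] R. Choudhary, R. S. Barbosa, and A. Cabello, *Lifting noncontextuality inequalities*, arXiv:2401.12349.

[15] S. Pironio, *All CHSH polytopes*, arXiv:1402.6914.

[16] J. Suko, *Coarse-grained CHSH inequalities decide locality in two-setting Bell scenarios with a dichotomic measurement: a Lean 4 proof*, Zenodo (29 November 2026), as cited in arXiv:2612.25647.

[17] A. Fine, Phys. Rev. Lett. **48**, 291 (1982).

[18] L. R. Ford and D. R. Fulkerson, Canad. J. Math. **8**, 399 (1956).

[19] M. Navascués, S. Pironio, and A. Acín, New J. Phys. **10**, 073013 (2008).

[20] M. Navascués, Y. Guryanova, M. J. Hoban, and A. Acín, Nat. Commun. **6**, 6288 (2015).

[21] C. Budroni, T. Moroder, M. Kleinmann, and O. Gühne, Phys. Rev. Lett. **111**, 020403 (2013).

[22] I. Izmestiev, *A general discrete Wirtinger inequality and spectra of discrete Laplacians*, arXiv preprint (2015).
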